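# Noncentral Singular Potentials and a Transverse Limit Cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We renormalize a class of noncentral $1/r^n$ potentials ($n>2$) that includes the interaction of two aligned dipoles, keeping all of the infinitely many coupled partial waves. Three real renormalization conditions are necessary. They are also sufficient if the core absorbs, however weakly, or if a Hermitian $S$ matrix is averaged over an arbitrarily narrow Lorentzian distribution of the short-distance phase. The counterterms are found in closed form. One of them runs on a limit cycle absent for central forces; for dipoles its scaling factor is $e^{4\pi/\sqrt{23}}\approx13.7$.

## 1 Introduction

It has been known since the work of Case [1] that an attractive potential more singular than $1/r^2$ must be supplemented by information about the origin. Beane et al. [2] recast this as a problem of renormalization. They replaced a central $1/r^n$ potential by a square well inside a radius $R$, and let the depth run so as to hold one short-distance phase fixed. The $S$-wave phase shifts then become insensitive to $R$.

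The resulting flow was subsequently solved in detail [3], and the method was carried to higher waves and to the nuclear tensor force [4]. The most general result we know is that of Pavón Valderrama and Ruiz Arriola [5]. They showed that one counterterm serves all partial waves of a central potential, and that finitely many can serve the tensor force. Recent discussions are given in Ref. [6]. These results rest on conserved angular momentum, which leaves finitely many coupled radial equations. The anisotropic $1/r^2$ potential also separates into radial equations [7].

No such reduction exists for a potential $-g(\theta)/r^n$ with $n>2$. Infinitely many partial waves are coupled by the most singular term, and infinitely many combinations of them feel an attraction. The main example is a pair of aligned dipoles, for which $n=3$ and $g=P_2(\cos\theta)$. It is usually treated in a truncated basis, with a hard core [8] or with a short-range phase and a loss parameter [9]. We know of no proof that its cutoff can be removed with finitely many parameters.

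Here we find a necessary and sufficient condition for removing it. A falling particle is focused onto the most attractive axis, where the core acts on it as a lens. What survives at long distances is a phase and the two parameters of a symmetric lens. The condition is sufficient in the presence of any loss or any Lorentzian phase averaging. Sufficiency for a Hermitian core with a perfectly sharp phase is left open.

Several of our tools are borrowed. Gaussian beams and the lens transformation are standard [10], as is absorption at a singular center [11]. Spiralling collision orbits are familiar from the anisotropic Kepler problem [12]. Focusing onto the minima of an angular potential, with channels labelled by a transverse wavefunction, was established at spatial infinity by Herbst, by Herbst and Skibsted, and by Hassell, Melrose and Vasy [13]. Section 4.3 is a counterpart of their completeness theorem at the origin, which we prove directly.

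Section 2 defines the model. In section 3 we obtain the running couplings and state the main result. Section 4 controls the exact wavefunction near the origin, and section 5 removes the cutoff. Hermitian cores are the subject of section 6, and section 7 concludes.

## 2 The $g(\theta)/r^n$ Potential with a Smooth Core

With twice the reduced mass set to one, we consider

$$H=-\Delta+V,\qquad V=-\frac{g}{r^n},\qquad n>2,\tag{1}$$

on $\mathbb R^3\setminus\{0\}$. The function $g$ is smooth on the unit sphere, symmetric about the $z$ axis, and even in $z$. We measure $\theta$ from the nearer pole and choose the unit of length so that $g=1-\kappa\theta^2/2+O(\theta^4)$. We assume that the poles are the only critical points of $g$ in the region $g\ge0$, and that $8\kappa>(n-2)^2$. Define

$$c=\frac n2-1,\qquad \sigma=\frac{n+2}4,\qquad \nu=\frac14\sqrt{8\kappa-(n-2)^2},\qquad \rho(r)=\frac{r^{-c}}c.\tag{2}$$

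Dipoles satisfy the assumptions, with $\kappa=3$ and $\nu=\sqrt{23}/4$.

The regulated Hamiltonian is

$$H_R=-\Delta+V_R-i\eta_R\Gamma_R,\qquad V_R(x)=R^{-n}W_R(x/R),\qquad \Gamma_R=R^{-n/2-1}\gamma(r/R).\tag{3}$$

The core $W_R$ is real and smooth, has the symmetries of $V$, and equals $V$ for $r\ge1$. Each of its derivatives is bounded on the unit ball uniformly in $R$. On the axis inside this ball it lies below a fixed negative number. Its shape and its dependence on $R$ are otherwise arbitrary.

The fixed smooth function $\gamma\ge0$ equals one for $r\le2$ and vanishes for $r\ge3$. The numbers $\eta_R\ge0$ are bounded. We call the core *absorbing* if $\inf\eta_R>0$ and *Hermitian* if $\eta_R=0$.

We write $\mathcal A_R(k;\omega',\omega)$ for the scattering amplitude at energy $k^2$, and $G_R(E)=(H_R-E)^{-1}$. Constants $C$ do not depend on $R$. The product $\langle\cdot,\cdot\rangle$ is linear in its second entry, and $(\cdot,\cdot)$ is the same integral without complex conjugation.

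## 3 Propagation Along the Axis

### 3.1 The $k=0$ Solution

Near the axis write $V_R=-p(z)^2+\Omega(z)x_\perp^2+O(x_\perp^4)$, with $p>0$. For $|z|\ge R$,

$$p=|z|^{-n/2},\qquad \Omega=\tfrac12(n+\kappa)|z|^{-n-2}.$$

Choose a width $w(z)=R^\sigma\hat w(z/R)$, where $\hat w(s)$ is smooth, even, positive, and equal to $\nu^{-1/2}|s|^\sigma$ for $|s|\ge1$. Introduce $S$, $t$ and $y$ by

$$\frac{dS}{dz}=p,\qquad \frac{dt}{dz}=\frac1{pw^2},\qquad y=\frac{x_\perp}w.$$

To a profile $a(z,y)$ we associate the beam

$$\mathcal Ba=\frac1{w\sqrt p}\exp\Big(iS+\frac{ipw_z}{2w}x_\perp^2\Big)\,a(z,y).\tag{4}$$

Differentiation gives the exact identity

$$H_R\,\mathcal Ba=w^{-2}\mathcal B(\mathcal P+\mathcal R)a,\tag{5}$$

$$\mathcal P=-2i\partial_t-\Delta_y+\Theta y^2-i\eta_Rw^2\Gamma_R(0,z),\qquad \Theta=w^3\big[p(pw_z)_z+\Omega w\big].\tag{6}$$

The remainder $\mathcal R$ has two parts. One is $-w^2p^{1/2}\partial_z^2p^{-1/2}$, taken at fixed $x_\perp$ and acting on $p^{1/2}e^{-iS}\mathcal Ba$. The other is $w^2$ times the Taylor remainders of $V_R$ and $-i\eta_R\Gamma_R$ in $x_\perp$. Both are estimated in section 3.4.

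Outside the core,

$$\Theta=\nu^{-2}\big[\tfrac12(n+\kappa)-\sigma^2\big]=1,\qquad dt=\nu\,dz/|z|.$$

Apart from absorption, $\mathcal Pa=0$ is therefore the Schrödinger equation of the oscillator $N=\frac12(-\Delta_y+y^2)$, with $\nu\ln|z|$ in the role of time. This is the source of the limit cycle.

### 3.2 Matching to the Core

Let $M_R$ be the matrix that carries $(Y,\dot Y)$ from $z=-R$ to $z=R$ under $\ddot Y+\Theta Y=0$, where dots denote $d/dt$. Since $wY$ solves the ray equation $(pX_z)_z+\Omega X/p=0$, this matrix does not depend on the choice of $w$ inside the core.

It has unit determinant, and its diagonal entries are equal because $\Theta$ is even. It can thus be written uniquely as $M(\vartheta_R,d_R)$, where

$$M(\vartheta,d)=\sqrt{1+d^2}\,U(\vartheta)+d\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad U(\vartheta)=\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}.\tag{7}$$

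Multiplying out shows that

$$U(t)M(\vartheta,d)U(t)=M(\vartheta+2t,d).\tag{8}$$

The propagator of $\frac12(-\Delta_y+\Theta y^2)$ is the metaplectic operator $\mu(M)$ of its classical flow [14]. In two transverse dimensions $\mu$ is a single-valued unitary representation of $SL(2,\mathbb R)$. It acts continuously on Schwartz functions, and $\mu(U(t))=e^{-iNt}$.

Now send in a beam from the south. For $z<-3R$ take $S=\rho(|z|)$ and $a=|z|^{i\nu N}b$, with $b$ a Schwartz function, and solve $\mathcal Pa=0$. For $z>3R$ the result is the beam with $S=-\rho(z)$ and $a=z^{-i\nu N}T_Rb$, the constant phase having been moved into the profile. By Eq. (8),

$$T_R=e^{i\phi_R-\alpha_R}\,\mu\big(M(\vartheta_R-2\nu\ln R,\;d_R)\big).\tag{9}$$

Here, with $\hat p(s)=\sqrt{-W_R(0,s)}$,

$$\phi_R=2R^{-c}\Big(\frac1c+\int_0^1\hat p\,ds\Big),\qquad \alpha_R=\eta_R\int_0^\infty\frac{\gamma}{\hat p}\,ds.\tag{10}$$

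The operator $T_R$ equals its transpose, because it is an ordered product of symmetric factors that reads the same in both directions. It determines the four numbers

$$e^{i\phi_R},\qquad e^{i(\vartheta_R-2\nu\ln R)},\qquad d_R,\qquad \alpha_R.\tag{11}$$

Indeed, its norm gives $\alpha_R$, its action on $y$ and $\nabla_y$ by conjugation gives the matrix, and the phase is what remains. These numbers range over a compact set. We write $T_R\to T$ when they converge.

### 3.3 The Running Couplings

The numbers (11) are the renormalized couplings, in the following sense.

**Main result.**

**(A)** *For an absorbing core, suppose that the four numbers (11) converge as $R\to0$. Then $\mathcal A_R$ converges in $L^2(S^2\times S^2)$ for every $k>0$, and $G_R(E)$ converges in norm for ${\rm Im}\,E>0$. The limits depend only on the four limiting values. Conversely, if $\mathcal A_R$ converges at a single $k>0$, the four numbers converge.*

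**(B)** *For a Hermitian core, weak convergence of $G_R(E)$ at a single $E$ with ${\rm Im}\,E>0$ requires the first three numbers to converge. For any $\alpha>0$, their convergence is necessary and sufficient for that of the $S$ matrix averaged over a Lorentzian distribution of $\phi_R$ with half-width $\alpha$.*

The average in (B) is defined in section 6. Before turning to the proof, we show that any values $(\phi,\vartheta,d,\alpha)$ can be held fixed at every cutoff.

First we build a lens with $d=\sinh\xi$. Take a smooth, even, positive function $D(t)$ with

$$D^2=e^{\xi}\cos^2(|t|-1)+e^{-\xi}\sin^2(|t|-1)\qquad\text{for }|t|\ge\tfrac12.$$

By lowering it near $t=0$, arrange that $\int_{-1}^1D^{-2}dt=\pi/2$ modulo $2\pi$. Then $\Theta_d=D^{-4}-\ddot D/D$ equals one for $|t|\ge\frac12$. The solutions of $\ddot Y+\Theta_dY=0$ are $D\cos\int D^{-2}$ and $D\sin\int D^{-2}$. They give the transfer matrix $M(\pi/2,d)$ across $[-1,1]$.

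Next fix smooth, even, positive functions $p_0$ and $k_0$, equal to $|s|^{-n/2}$ and $\nu/|s|$ for $|s|\ge\frac12$. Fix also a smooth even bump $\zeta\ge0$ of unit integral, supported in $|s|<\frac12$. For $C_1\ge0$ and $C_2\ge2$ put

$$\hat p=p_0+C_1\zeta,\qquad t(s)=\int_0^s(k_0+C_2\zeta),\qquad \hat w=(\hat p\,t_s)^{-1/2},\qquad \hat\Omega=\frac{\Theta_d(t)}{\hat w^4}-\frac{\hat p(\hat p\hat w_s)_s}{\hat w}.$$

Let $W_R=\chi(-\hat p^2+\hat\Omega x_\perp^2)+(1-\chi)V$. Here and below, $\chi$ is a smooth radial cutoff equal to one for $r\le\frac12$ and to zero for $r\ge1$. The two potentials being joined agree through order $x_\perp^2$ for $|s|\ge\frac12$, so $W_R$ has axis data $\hat p,\hat\Omega$.

Eq. (8) gives $d_R=d$ and $\vartheta_R=\pi/2+2(t(1)-1)$. The renormalization-group evolution is therefore

$$C_1(R)=R^c\Big\{\phi-2R^{-c}\Big(\frac1c+\int_0^1p_0\Big)\Big\},\qquad C_2(R)=2+\Big\{\vartheta+2\nu\ln R-\frac\pi2-2\int_0^1k_0\Big\},\tag{12}$$

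where braces denote reduction modulo $2\pi$ to $[0,2\pi)$. Eq. (10) then fixes $\eta_R$. These cores satisfy the assumptions of section 2.

The coupling $C_1$ is the analogue of the running depth of Ref. [2]. The coupling $C_2$ is new, and is periodic in $\ln R$ with period $\pi/\nu$. By (11), no regulator of the form (3) can avoid this running.

In particular, suppose that the shape of an absorbing core converges while its depth is retuned to keep $\phi_R$ fixed. Then $\vartheta_R$ converges, and the amplitude has a whole circle of distinct limit points. It converges along the geometric sequences $R_j=R_0e^{-\pi j/\nu}$.

More generally, take a single coupling, $W_R=W^{(0)}+\lambda_RW^{(1)}$, with $\lambda_R$ in a compact interval of admissible values. Convergence requires every value of $\vartheta$ to occur at the same value of $d$. Since $d$ is analytic in $\lambda$, this is impossible unless $d$ is independent of $\lambda$.

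### 3.4 Error Estimates

We now improve the beams until their error is square integrable. Let $\ell=(z^2+R^2)^{1/2}$. Call a profile $O(\ell^m)$ if it and all its $\ell\partial_z$ derivatives are bounded by $C\ell^m$ in each Schwartz seminorm, for $|z|\le1$.

The functions $p$ and $w$ are comparable to $\ell^{-n/2}$ and $\ell^\sigma$, and $\ell\partial_z$ does not increase their order. Derivatives of order $j$ of $V_R$ and $\Gamma_R$ are bounded by $C\ell^{-n-j}$ and $C\ell^{-n/2-1-j}$, for all $x_\perp$. The terms in $\mathcal R$ thus carry the factors

$$w^2\ell^{-2},\qquad w^6\ell^{-n-4},\qquad w^4\ell^{-n/2-3},$$

each comparable to $\ell^c$. Hence $\mathcal R$ maps $O(\ell^m)$ to $O(\ell^{m+c})$.

The propagator of $\mathcal P$ between any two points is uniformly bounded on Schwartz space. This is because $e^{-iNt}$ is periodic and the region $|z|\le3R$ has bounded duration in $t$.

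Let $a_0$ be the solution of section 3.2, and solve

$$\mathcal Pa_{j+1}=-\mathcal Ra_j,\qquad a_{j+1}|_{z=0}=0.$$

Since $dt\le C\,dz/\ell$, Duhamel's formula gives $a_j=O(\ell^{jc})$. Choose $J$ with $2c(J+1)\ge n/2+2$. By Eq. (5), $H_R\mathcal B\sum_{j\le J}a_j=w^{-2}\mathcal B\mathcal Ra_J$. The squared norm of this function on a plane of fixed $z$ is at most $C\ell^{2c(J+1)-n/2-2}\le C$.

Put $\Phi_R=\chi\mathcal B\sum_{j\le J}a_j$, and let $R\to0$ along a sequence with $T_R\to T$. For $|z|>3R$ the operators $\mathcal P$ and $\mathcal R$ are independent of $R$. The region $|z|\le3R$ contributes $O(R^{jc})$ to the integral defining $a_j$ for $j\ge1$. By induction, each $a_j$ converges at every $z\neq0$ to the corresponding iterate with $R=0$.

On the support of $\nabla\chi$, small $z$ means large $y$, so Schwartz decay controls the derivatives there. Dominated convergence now gives

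$$\Phi_R\to\Phi,\qquad H_R\Phi_R\to H\Phi\qquad\text{in }L^2(\mathbb R^3).\tag{13}$$

The function $\Phi$ is smooth away from the origin and depends only on $b$ and $T$. We call it, and its mirror image in the plane $z=0$, a *$T$-beam*.

Suppose that $(H_R-E)\psi_R=f_R$, with $\psi_R\to\psi$ and $f_R\to f$ weakly in $L^2$ of the unit ball. Since $H_R$ equals its transpose, Eq. (13) implies

$$\int\psi\,(H-E)\Phi=\int f\,\Phi\qquad\text{for every $T$-beam }\Phi.\tag{14}$$

## 4 The Wavefunction Near the Origin

Eq. (14) constrains only those parts of the wavefunction that travel as beams. We must show that nothing else reaches the origin.

### 4.1 Incoming and Outgoing Profiles

Write $\psi=r^{n/4-1}u(\rho,\omega)$, so that the origin lies at $\rho=\infty$. In this section primes denote $d/d\rho$. Gradients and norms of $u$ refer to the unit sphere, and $\Lambda=-\Delta_{S^2}$. Set

$$h=r^c=\frac1{c\rho},\qquad v=1-g,\qquad \varepsilon=h^2\Lambda+v.$$

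Then $h'=-ch^2$. The function $v\ge0$ vanishes only at the poles, and $|\nabla v|^2\le Cv$. For $r>R$ the equation $(H_R-E)\psi=f$ becomes

$$u''+(1-\varepsilon)u=F,\qquad F=-\frac{n(n-4)}{16}h^2u-r^{3n/4+1}(f+E\psi+i\eta_R\Gamma_R\psi).\tag{15}$$

The measure is $|\psi|^2d^3x=r^n|u|^2d\rho\,d\omega$. With $u_{\rm in}=\frac12(u-iu')$ and $u_{\rm out}=\frac12(u+iu')$, the inward flux is

$${\rm Im}\langle u,u'\rangle=\|u_{\rm in}\|^2-\|u_{\rm out}\|^2.$$

On each hemisphere use the equal-area coordinate $\omega_\perp=2\sin(\theta/2)\,x_\perp/|x_\perp|$. Let $\beta=c/2\kappa$. For a function $f$ on the sphere, let $\mathcal Jf$ be $(h/\nu)^{1/2}e^{i\beta v/h}f$, expressed in the variable $y=(\nu/h)^{1/2}\omega_\perp$ and extended by zero. This is an isometry into two copies of $L^2(\mathbb R^2)$, one for each pole. Let $\bar{\mathcal J}$ be the same map with the opposite phase, and define

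$$a_{\rm in}=e^{-i\rho}r^{-i\nu N}\mathcal Ju_{\rm in},\qquad a_{\rm out}=e^{i\rho}r^{i\nu N}\bar{\mathcal J}u_{\rm out}.\tag{16}$$

These definitions are adapted to the beams. On a small sphere $|z|=r-x_\perp^2/2r+\dots$, so at fixed $y$ the incoming beam (4) has phase

$$\rho+(1-\sigma)\theta^2/2h+o(1)=\rho-\beta v/h+o(1).$$

Its amplitude in $u$ is $(\nu/h)^{1/2}$, and $d/d\rho$ acts on it as $i+o(1)$. The outgoing beam has the opposite phases. Schwartz decay turns these statements into $L^2$ limits. For the $T$-beam of section 3.4, $a_{\rm in}$ tends to $b$ at the south pole, $a_{\rm out}$ tends to $Tb$ at the north pole, and the other two components tend to zero.

By Green's theorem, $\int_{|x|>r}(\psi H\Phi-\Phi H\psi)$ is a nonzero constant times

$$(a^\Phi_{\rm out},a^\psi_{\rm in})-(a^\Phi_{\rm in},a^\psi_{\rm out}).\tag{17}$$

If $(H-E)\psi=f$ away from the origin, Eq. (14) says that this expression vanishes as $r\to0$.

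One consequence will be used twice. Let $\Phi$ be a $T$-beam from the south with profile $b$, and $\psi$ a $\tilde T$-beam from the north with profile $\tilde b$. Then (17) tends to $(Tb,\tilde b)-(b,\tilde T\tilde b)$. Since $T$ is symmetric, *if all $\tilde T$-beams obey Eq. (14) for $T$, then $\tilde T=T$.*

### 4.2 Cutoff-Independent Bounds

Define

$$q=\langle u,\varepsilon u\rangle,\qquad \mathcal N=\|u'\|^2+\|u\|^2+h^2\|\nabla u\|^2.$$

Suppose that $\int\Gamma_R|\psi|^2$, and the $L^2$ norms of $\psi$ and $f$ on the unit ball, are bounded uniformly in $R$. We claim that for some fixed $\rho_1$,

$$\mathcal N\le C(1+q)\quad\text{on }[\rho_1,\rho(2R)],\qquad \int_{\rho_1}^{\rho(2R)}hq\,d\rho\le C.\tag{18}$$

We begin at the cutoff. The bound on the absorption gives $\int_{r<2R}|\psi|^2\le CR^{n/2+1}$. Multiply the Schrödinger equation by $\bar\psi$ times the square of a cutoff function, and integrate by parts. This gives $\int|\nabla\psi|^2\le CR^{1-n/2}$ over the shell $\frac54R<r<\frac74R$. In terms of $u$, the mean of $\mathcal N$ over this shell is bounded. Hence $\mathcal N(\rho_*)\le C$ at some $\rho_*$ in it.

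To carry this bound outward we construct an almost monotone quantity. The energy $\mathcal E=\|u'\|^2+\|u\|^2-q$ obeys

$$\mathcal E'=2ch^3\|\nabla u\|^2+2{\rm Re}\langle u',F\rangle.\tag{19}$$

For a real function $f$ on the sphere, let $Z_f=\nabla f\cdot\nabla-\frac12(\Lambda f)$. This operator is antisymmetric, and

$$[\Lambda,f]=-2Z_f,\qquad [v,Z_v]=-|\nabla v|^2,\qquad [\Lambda,Z_v]=2\nabla^*({\rm Hess}\,v)\nabla-\tfrac12(\Lambda^2v).\tag{20}$$

Put $\mathcal M=h\,{\rm Re}\langle u',(\delta v-Z_v)u\rangle$. Eqs. (15) and (20) give

$$\begin{aligned}\mathcal M'\ge{}&h\delta\langle u',vu'\rangle+h\big\langle u,(\tfrac12|\nabla v|^2-\delta gv)u\big\rangle-Ch^3\|\nabla u\|^2\\&-Ch\|v^{1/2}u'\|\,\|h\nabla u\|-Ch^2\mathcal N-C\|F\|\mathcal N^{1/2}.\end{aligned}$$

The first term on the second line comes from $h'$. It is absorbed by the first and third terms on the line above, after increasing $C$.

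By our assumption on the critical points, there is $g_0>0$ such that $|\nabla v|^2\ge v/C$ wherever $g\ge-g_0$. Elsewhere $-gv\ge g_0v$. For small $\delta$ it follows that $\frac12|\nabla v|^2-\delta gv$ exceeds a positive multiple of $v$ on the whole sphere.

Now let $\mathcal L=\mathcal E+\delta_1\mathcal M$, with $\delta_1$ small enough that Eq. (19) dominates the negative gradient term. Using also $|\mathcal M|\le C\mathcal N$ and $\mathcal N\le\mathcal E+2q$, we find for some $c_1>0$

$$\mathcal L'\ge c_1hq-Ch^2\mathcal N-C\|F\|\mathcal N^{1/2},\qquad \mathcal N\le2\mathcal L+4q,\qquad |\mathcal L|\le C\mathcal N.\tag{21}$$

Let $F_0$ be the part of $F$ containing $f+E\psi$, and $F_1$ the part containing $\Gamma_R$. We have $h^{-2}\le r^{-n}$, and $r^n\Gamma_R\le Ch$ for $r\ge R$. Our hypotheses therefore give

$$\int h^{-2}\|F_0\|^2d\rho+\int h^{-1}\|F_1\|^2d\rho\le C.$$

By the inequality of arithmetic and geometric means, for any $\delta_2>0$,

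$$\mathcal L'\ge c_1hq-m\mathcal N-j,\qquad m=Ch^2+\delta_2h\,\mathbf 1_{R\le r\le3R},$$

where $j\ge0$ and both $\int m\,d\rho$ and $\int j\,d\rho$ are uniformly bounded. Choose $\delta_2$ small and $\rho_1$ large, so that $4m\le c_1h/2$. Then

$$\mathcal L'+2m\mathcal L\ge\tfrac12c_1hq-j.$$

Integrate from $\rho$ to $\rho_*$, with the bounded integrating factor $\exp(2\int m)$. This bounds $\mathcal L(\rho)$ from above, which gives the first inequality in (18). Taking $\rho=\rho_1$ gives the second, since $\mathcal N(\rho_1)$ is bounded by interior elliptic estimates.

It follows from (18) and the bound on $r<2R$ that no probability accumulates at the origin:

$$\int_{r<r_1}|\psi|^2\le Cr_1^{n/2+1}\qquad\text{for small }r_1\ge2R.\tag{22}$$

### 4.3 Completeness of the Beams

Call a function *regular* if there is $\bar q\ge q$ with $\mathcal N\le C(1+\bar q)$ and $\int^\infty h\bar q\,d\rho<\infty$. Regular functions form a linear space. We prove the following statement.

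*If $\psi$ is a regular solution of $(H-E)\psi=0$ near the origin, then $a_{\rm in}$ and $a_{\rm out}$ converge in norm along some sequence $\rho_j\to\infty$.*

Here $\|F\|\le Ch^2\|u\|$ and $\int h^2\mathcal N\,d\rho<\infty$. Let $B=\varepsilon/(1+\varepsilon)$. The inequality $0\le-\varepsilon'\le2ch\varepsilon$ implies $\|B'\|\le Ch$. Also $|\langle u,(1-\varepsilon)Bu\rangle|\le q$. Therefore

$$h\langle u',Bu'\rangle\le\big(h\,{\rm Re}\langle u',Bu\rangle\big)'+hq+Ch^2\mathcal N.$$

Integrating up to points where $\bar q$ is small shows that the left side is integrable. Since $\int h\,d\rho$ diverges, we can choose $\rho_j\to\infty$ with

$$\bar q+\langle u',Bu'\rangle\to0.\tag{23}$$

In particular, $\mathcal N(\rho_j)$ is bounded. It remains to exclude an escape to infinite transverse quantum number.

That quantum number is measured by the positive operator

$$I=e^{-i\beta v/h}\Big(h\Lambda+\frac{2\nu^2}{\kappa}\frac vh\Big)e^{i\beta v/h}=h\Lambda-2i\beta Z_v+\frac{v_1}h,\qquad v_1=\beta^2|\nabla v|^2+\frac{2\nu^2}\kappa v.\tag{24}$$

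Since $c^2/4+\nu^2=\kappa/2$, we have $v_1-v=O(\theta^4)$. We shall need the elliptic estimate

$$\|h^2\Lambda f\|+\|v^{1/2}h\nabla f\|+\|vf\|+h\|f\|\le Ch\|(I+1)f\|.\tag{25}$$

Without the phase factors in (24), it follows from $I\ge0$ and

$$2{\rm Re}\langle\Lambda f,vf\rangle=2\|v^{1/2}\nabla f\|^2+\langle f,(\Lambda v)f\rangle.$$

The phase factors change the left side of (25) by at most a constant factor, because $|\nabla v|^2\le Cv$.

Define the derivative $\mathcal DX=X'+\frac i2[\varepsilon,X]$. From Eq. (20),

$$\mathcal DI=h^2\nabla^*(2\beta\,{\rm Hess}\,v-c)\nabla-ihZ_{v_1-v}+(cv_1-\beta|\nabla v|^2)-\tfrac12\beta h^2(\Lambda^2v).\tag{26}$$

With $\beta=c/2\kappa$ the leading terms cancel at the poles. The tensor in the first term is $O(v)$, and the third term is $O(v^2)$. The gradient and Laplacian of $v_1-v$ are $O(v^{3/2})$ and $O(v)$. Eq. (25) then gives

$$|\langle f,(\mathcal DI)\tilde f\rangle|\le Ch^2\|(I+1)f\|\,\|(I+1)\tilde f\|.\tag{27}$$

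For $L\ge1$ let $X=(1+I/L)^{-1}$, so that $\|(I+1)X\|\le L$. We have

$$X'=-XI'X/L,\qquad \mathcal DX=-X(\mathcal DI)X/L,$$

with $I'=c(v_1-h^2\Lambda)$, $I''=2c^2h^3\Lambda$ and $\varepsilon'=-2ch^3\Lambda$. Eqs. (25) and (27) yield, uniformly in $L$,

$$\|X'\|\le Ch,\qquad \|\varepsilon X\|\le ChL,\qquad \|\mathcal DX\|+\|\varepsilon X'\|+\|\varepsilon'X\|+\|X''\|\le Ch^2L.\tag{28}$$

Now consider

$$\mathcal Q_L=\langle u',Xu'\rangle+{\rm Re}\langle u,X(1-\varepsilon)u\rangle+{\rm Re}\langle u',(2iX-X')u\rangle.$$

By (28), $\mathcal Q_L=4\langle u_{\rm in},Xu_{\rm in}\rangle+O(hL\mathcal N)$. Eq. (15) gives the identity

$$\begin{aligned}\mathcal Q_L'={}&\big\langle u,\big(2\mathcal DX-\{\varepsilon,X'\}-\tfrac12\{\varepsilon',X\}\big)u\big\rangle+{\rm Re}\langle u',(2i\mathcal DX-X'')u\rangle\\&+{\rm Re}\langle F,2Xu'+(2iX-X')u\rangle,\end{aligned}\tag{29}$$

where braces denote anticommutators. Hence $|\mathcal Q_L'|\le CLh^2\mathcal N$, and regularity implies

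$$\int_{\rho_j}^\infty|\mathcal Q_L'|\,d\rho\le CLh(\rho_j).$$

The same expression with $X=1$ is $\mathcal Q_\infty=4\|u_{\rm in}\|^2-q$. Its derivative is $2ch^3\|\nabla u\|^2+O(h^2\mathcal N)$, which is integrable.

Fix $\delta>0$ and put $L=\delta/h(\rho_j)$. Since $hI\le C\varepsilon$ and $x/(\delta+x)$ is operator monotone, at $\rho_j$ we have

$$1-X=\frac{hI}{\delta+hI}\le C_\delta B.$$

By Eq. (23), $|\mathcal Q_\infty-\mathcal Q_L|\le C\delta$ at $\rho_j$ once $j$ is large. The integral bounds extend this to all larger $\rho$, with a larger $C$ independent of $\delta$. Now hold $j$ and $L$ fixed, and evaluate at $\rho_i$ with $i\to\infty$. We obtain

$$\limsup_{i\to\infty}\|(1-X)u_{\rm in}\|^2\le\limsup_{i\to\infty}\langle u_{\rm in},(1-X)u_{\rm in}\rangle\le C\delta.\tag{30}$$

The other part of $u_{\rm in}$ obeys $\langle Xu_{\rm in},IXu_{\rm in}\rangle\le CL$. By Eq. (24), the functions $\mathcal JXu_{\rm in}$ have bounded $\int(|\nabla_ya|^2+y^2|a|^2)$ on their supporting discs, which exhaust the plane. Rellich's criterion makes this sequence precompact.

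Since $\delta$ is arbitrary, $\mathcal Ju_{\rm in}(\rho_i)$ is precompact. So is $a_{\rm in}(\rho_i)$, because the remaining factors in (16) belong to a compact group of unitaries. The same argument applied to $\bar\psi$ treats $a_{\rm out}$. Passing to a subsequence proves the statement.

## 5 The Full Solution

### 5.1 Removing the Cutoff

Let the core be absorbing. We treat together the cases ${\rm Im}\,E>0$, with $\tau=0$, and $E=k^2>0$, with $\frac12<\tau<\min(\frac n2,n-\frac32)$. Let $L^2_\tau$ have the norm $\|(1+r)^\tau f\|$. We use two standard facts [15].

* The free outgoing resolvent $G_0(E)$ is bounded from $L^2_\tau$ to the weighted Sobolev space $H^2_{-\tau}$. At real energy, the far field $\psi^\infty\in L^2(S^2)$ of $\psi=G_0f$ depends continuously on $f\in L^2_\tau$.
* Call $\psi$ outgoing if $(1-\chi)\psi\in G_0L^2_\tau$. An outgoing solution of $(H-k^2)\psi=0$ with $\psi^\infty=0$ vanishes outside a ball. By unique continuation it vanishes on $\mathbb R^3\setminus\{0\}$.

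The same facts and the Fredholm alternative define $G_R(k^2)$. For $\psi=G_Rf$, conservation of flux gives

$$\eta_R\int\Gamma_R|\psi|^2\le\|f\|_{L^2_\tau}\|\psi\|_{L^2_{-\tau}}.\tag{31}$$

*Uniqueness.* Let $\psi$ be regular and outgoing, and let it satisfy $(H-E)\psi=0$ and Eq. (14) with $f=0$. By section 4.3 its profiles have limits in norm along a sequence. Eq. (17) then gives

$$a_{\rm out}^{\rm north}=Ta_{\rm in}^{\rm south},\qquad a_{\rm out}^{\rm south}=Ta_{\rm in}^{\rm north}.\tag{32}$$

The inward flux at the origin is therefore $(1-e^{-2\alpha})\|a_{\rm in}\|^2\ge0$. By conservation of flux it also equals $-{\rm Im}\,E\,\|\psi\|^2$, or $-k\|\psi^\infty\|^2$ at real energy. In either case $\psi=0$.

*Compactness.* Take $R_j\to0$ with $T_{R_j}\to T$. Let $f_j\to f$ weakly in $L^2_\tau$, and suppose that $\psi_j=G_{R_j}f_j$ is bounded in $L^2_{-\tau}$. By Eq. (31), section 4.2 applies.

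Interior elliptic estimates and Eq. (22) give a subsequence converging to some $\psi$. The convergence holds locally in $L^2(\mathbb R^3)$, and locally in $H^1$ away from the origin. The traces of $\psi_j$ and $\nabla\psi_j$ on spheres converge as well, so Eq. (18) shows that $\psi$ is regular. It solves $(H-E)\psi=f$ and obeys Eq. (14). Furthermore,

$$(1-\chi)\psi_j=G_0\big[(1-\chi)f_j-(1-\chi)V\psi_j+[\Delta,\chi]\psi_j\big].\tag{33}$$

The last two terms in the bracket converge strongly in $L^2_\tau$, since $2\tau<n$. Thus $\psi$ is outgoing, and $\psi_j-G_0(1-\chi)f_j$ converges strongly in $L^2_{-\tau}$.

*Convergence.* The operators $G_R:L^2_\tau\to L^2_{-\tau}$ are uniformly bounded for small $R$. Otherwise we could take $f_j\to0$ strongly with $\psi_j$ of unit norm, and the limit would contradict uniqueness.

Now take two sequences of cutoffs, possibly with different cores, that have the same limit $T$. Apply both resolvents to any bounded sequence $f_j$, and pass to a subsequence as above. The two limits agree by uniqueness, and the term $G_0(1-\chi)f_j$ cancels in the difference. So the difference of the solutions tends to zero in norm. By Eq. (33), so does the difference of their far fields.

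Hence $G_R$ and its far field converge in operator norm, to limits that depend only on $T$. We denote the limit of $G_R$ by $G_T$.

The scattering solution with incident direction $\omega$ is

$$\psi_{R,\omega}=(1-\chi)e^{ik\omega\cdot x}-G_R(k^2)f_\omega,\qquad f_\omega=(H-k^2)(1-\chi)e^{ik\omega\cdot x}.$$

The functions $f_\omega$ are bounded in $L^2_\tau$, because $\tau<n-\frac32$. Thus $\mathcal A_R$ converges in $L^2(d\omega')$, uniformly in $\omega$. This proves the direct part of (A).

### 5.2 The Couplings Are Observable

Suppose that $T$ and $\tilde T$ give the same limiting amplitude at one energy $k^2$. The difference of their scattering solutions is outgoing and has no far field. Hence $\psi^T_\omega=\psi^{\tilde T}_\omega$.

Let $\Phi$ be a $\tilde T$-beam, and put $f=(H-k^2)\Phi$. Reciprocity for $H_R$ passes to the limit. It says that the far field of $G_Tf$ in the direction $\omega$ is

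$$\frac1{4\pi}\int\psi^T_{-\omega}f=\frac1{4\pi}\int\psi^{\tilde T}_{-\omega}(H-k^2)\Phi=0,$$

where the last step is Eq. (14) for $\tilde T$. The outgoing solution $\Phi-G_Tf$ of the homogeneous equation therefore vanishes. So every $\tilde T$-beam obeys Eq. (14) for $T$, and section 4.1 gives $\tilde T=T$.

If the numbers (11) do not converge, they have two different limit points. The amplitude then has two different limit points at every energy. This completes the proof of (A).

## 6 The Hermitian Limit

Let $\eta_R=0$, and suppose that $G_R(E)$ converges weakly to $G$ for one $E$ with ${\rm Im}\,E>0$. Let $T$ and $\tilde T$ be limit points of $T_R$. Along the sequence leading to $\tilde T$, Eq. (13) and the bound $\|G_R\|\le1/{\rm Im}\,E$ give

$$G(H-E)\Phi=\Phi$$

for every $\tilde T$-beam. Along the sequence leading to $T$, we find that every function in the range of $G$ obeys Eq. (14) for $T$. By section 4.1, $\tilde T=T$. The three real conditions are thus necessary without any absorption.

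For the second half of (B), add the real counterterm $\lambda\Gamma_R$. By Eq. (6), its only effect on $T_R$ is to shift $\phi_R$ by $-\lambda\int_0^\infty\gamma\,ds/\hat p$. A Lorentzian distribution of the phase with half-width $\alpha$ therefore means a Lorentzian distribution of $\lambda$ with half-width

$$\eta=\alpha\Big/\int_0^\infty\frac\gamma{\hat p}\,ds.$$

At fixed $R$ and $k$, the $S$ matrix $\mathsf S_R(\lambda)$ is analytic for ${\rm Im}\,\lambda<0$ and continuous up to the real axis, by the Fredholm alternative. It is a contraction, by conservation of flux. Poisson's formula, applied to its matrix elements, gives

$$\int_{-\infty}^\infty\frac{\eta\,d\lambda}{\pi(\lambda^2+\eta^2)}\,\mathsf S_R(\lambda)=\mathsf S_R(-i\eta).\tag{34}$$

This use of analyticity is familiar from statistical reaction theory [16]. The left side contains only Hermitian Hamiltonians. The right side is the $S$ matrix of an absorbing core with $\alpha_R=\alpha$. By (A), it converges in Hilbert–Schmidt norm if and only if the first three numbers in (11) converge. This proves (B).

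We have not proved that the average can be dropped. Eq. (13) gives strong resolvent convergence at a sharp phase whenever $H$ is essentially self-adjoint on the span of the $T$-beams and $C_c^\infty(\mathbb R^3\setminus\{0\})$, but we have not determined for which $T$ this holds.

There is a heuristic reason to expect a restriction. A particle that leaves the origin in a high transverse state turns back after a short time. If each passage through the core raises its quantum number by a fixed factor, it makes infinitely many passages in a finite time and probes the core away from the axis. Any loss suppresses such a cascade.

## 7 Conclusion

We have extended the renormalization of singular potentials to a noncentral class in which infinitely many partial waves are coupled at the shortest distances. With any amount of loss, the full amplitude has a continuum limit exactly when three real couplings and the loss converge. The limit is described by the boundary condition (32). It retains no other information about the core, and the amplitude at a single energy determines all four parameters. For Hermitian cores the same three conditions are necessary, and they are sufficient after averaging over the phase.

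Fixing one phase, which renormalizes a central potential, is not enough here. The counterterm must also follow the transverse oscillation of the falling particle. That oscillation is periodic in $\ln R$ even though the potential is not scale invariant. For aligned dipoles it repeats whenever the cutoff shrinks by $e^{4\pi/\sqrt{23}}$.

Our proof gives no rate of convergence. It does not cover cores with sharp edges, weak anisotropy $8\kappa\le(n-2)^2$, or angular functions with further critical points in the attractive region. These cases remain open, as does the Hermitian problem at a sharp phase.
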